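\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

{\noindent\Large\bf Fundamental groups of moduli stacks of smooth\\[2mm]
Weierstrass fibrations over arbitrary bases\\[4mm]}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the fundamental group of the moduli stack of smooth Weierstrass
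elliptic surfaces, for every genus of the base curve and every positive Euler
number. It is obtained from the mapping class group of a cyclic cover by adding
one generator and three kinds of relations. The same presentation holds over any
smooth projective base with a very ample line bundle, where the mapping class
group is replaced by the fundamental group of a space of smooth divisors in the
base. L\"onne had treated the case of a projective space as base.
\end{abstract}

\section{Introduction}

Let $B$ be a smooth connected complex projective variety of positive dimension
and $\cL$ a line bundle on $B$. Sections $p\in H^0(\cL^4)$, $q\in H^0(\cL^6)$
define a Weierstrass fibration
\[
y_0y_2^2\quad=\quad y^3-3p\,y_0^2y+2q\,y_0^3 .
\]
Its total space is smooth precisely when the hypersurface $y^3-3py+2q=0$ in the
total space of $\cL^2$ is smooth. We study three parameter spaces of smooth
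fibrations:
\begin{itemize}
\item the discriminant complement $\cU_{B,\cL}\subset H^0(\cL^4)\oplus H^0(\cL^6)$,
\item the moduli stack $\cM_{B,\cL}=[\,\cU_{B,\cL}/\Aut(B,\cL)\,]$, where
$\Aut(B,\cL)$ consists of the automorphisms of $B$ together with a lift to $\cL$,
\item the moduli stack $\cE_{g,\chi}$ of all $(C,\cL,p,q)$ with smooth total
space, where the curve $C$ of genus $g$ and the bundle $\cL$ of degree $\chi$ vary.
\end{itemize}
The last one classifies elliptic surfaces of Euler number $12\chi$ with a section
and irreducible fibres.

The computation of their fundamental groups belongs to the programme of Dolgachev
and Libgober \cite{dl}. Our starting point is the following result.

\begin{thm}[L\"onne \cite{source}]\label{old}
Let $B=\PP^n$ and $\cL^2=\cO(d)$. Then $\pi_1(\cU_{B,\cL})$ and
$\pi_1(\cM_{B,\cL})$ have explicit finite presentations with $2(3d-1)^n$
generators, indexed by a Dynkin diagram of $y^3+x_1^{3d}+\dots+x_n^{3d}$.
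\end{thm}

The base $\PP^1$ was taken up again in \cite{miranda} and, for trigonal curves, by
Bolognesi and L\"onne \cite{bl}. Salter \cite{salter} has recently treated some
hyperelliptic linear systems on Hirzebruch surfaces. Elliptic surfaces in general
are named as a goal in \cite{source}, but we know of no presentation for
Weierstrass fibrations over a base other than $\PP^n$.

Let $\cM$ be any of our three spaces. Denote by $\cH\subset\cM$ the locus $p=0$,
where the only condition is that $q$ defines a smooth divisor in the base, and put
\[
G\quad=\quad\pi_1(\cH).
\]
Let $T\subset\cH$ be a punctured tubular neighbourhood of the locus of those $q$
whose only singularity is a node $x$. The normal space to that locus is
$\cL^6_x$. Taking cube roots $r\in\cL_x^2$ gives a connected triple cover
$\hat T\to T$, and we let $P\subset G$ be the image of $\pi_1(\hat T)$. We place
the base point close to a divisor with one $A_2$ singularity. There the local
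braid group supplies two standard generators $\sigma,\sigma'\in G$, of which
$\sigma$ is the meridian in $T$. Put $\Delta=\sigma\sigma'\sigma$.

\begin{thm}\label{base}
Let $B$ be arbitrary, $\cL$ very ample, and $\cM=\cU_{B,\cL}$ or $\cM_{B,\cL}$.
Then $\pi_1(\cM)$ is the quotient of the free product $G*\langle t\rangle$ by the
relations
\begin{enumerate}
\item $t\gamma=\gamma t$ for all $\gamma\in P$,
\item $t\sigma t=\sigma^2$,
\item $t\Delta t\Delta=\Delta t\Delta t$.
\end{enumerate}
The element $t$ is a meridian of the discriminant.
\end{thm}

Since $G$ is finitely presented and $P$ is finitely generated, this is a finite
presentation. In higher dimension the theorem does not compute $G$ and $P$. It
reduces the problem to the linear system $|\cL^6|$ on the base, whose discriminant
complement is treated in \cite{duke} for $\PP^n$. For elliptic surfaces both
groups are mapping class groups, and no positivity is needed.

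\begin{thm}\label{curves}
For all $g\geq0$ and all $\chi\geq1$ the stack $\cE_{g,\chi}$ is connected, and
$\pi_1(\cE_{g,\chi})$ is the quotient of $G*\langle t\rangle$ by the relations
i), ii), iii).

Here $G$ is the equivariant mapping class group of the cyclic cover $s^6=q$ of a
surface of genus $g$, branched at $6\chi$ points. The elements $\sigma,\sigma'$
are the lifted half twists on two adjacent arcs between branch points, and $P$ is
the stabiliser of a lift of the first arc to the triple cover $r^3=q$.
\end{thm}

Theorem \ref{curves} is not a consequence of theorem \ref{base}. The locus $\cH$
has dimension $6\chi+3g-3$ and its complement has dimension $10\chi+2g-2$. So for
$g>4\chi$ the stack is even reducible, and a general point of $\cH$ cannot be
deformed to have $p\neq0$.

The idea of perturbing a cyclic cover comes from the use of Brieskorn--Pham
polynomials in \cite{source}, but we do not use the results of that paper. For
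theorem \ref{base} a Lefschetz theorem reduces everything to the singularities
$A_2$ and $D_4$ (sections \ref{local} and \ref{zariski}). For theorem
\ref{curves} we try to contract $p$ to zero and record the walls at which this
fails (sections \ref{loops} to \ref{walls}).

\paragraph{Conventions}
Paths are composed from right to left, like their monodromies. All our stacks are
quotients $[X/A]$ of varieties by linear algebraic groups. We may replace $[X/A]$
by $(X\times X')/A$, where $X'$ is an open set with free action in a
representation of $A$, with complement of high codimension. This preserves
$\pi_0$, $\pi_1$, smoothness and codimension, so general position arguments apply
as they do on varieties.

\section{local models}\label{local}

Let $E$ be the set of homotopy classes of pairs consisting of a point of $\hat T$
and a path in $\cH$ from its image to the base point. Thus $E=G/P$. Each $e\in E$
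has a meridian $\sigma_e\in G$, and $\tau e:=\sigma_ee$ is obtained from $e$ by
multiplying the root $r$ by $\exp(2\pi i/3)$. The loop
$\zeta:\varphi\mapsto \exp(i\varphi)q$ acts on $E$ as $\tau$.

We also need the models $\cU_m$ for $m=2,3,4$. They parametrise the smooth affine
curves $y^3-3p(x)y+2q(x)=0$ with
\[
p=\alpha_0+\dots+\alpha_{m-2}x^{m-2},\qquad
q=\beta_0+\dots+\beta_{m-2}x^{m-2}+x^m .
\]
These are the discriminant complements in the versal unfoldings of $A_2$, $D_4$
and $E_6$. The definitions above, except that of $\zeta$, apply to them and give
the braid group $\Br_m$ acting on a set $E(m)$.

\subsection{arcs}

For the models and for $\cE_{g,\chi}$ the set $E$ can be seen on the base surface
$\Sigma$. Let $Q\subset\Sigma$ be the zero set of $q$ and $\Sigma'\to\Sigma$ the
cover $r^3=q$. A bar denotes projection to $\Sigma$. An \emph{arc} is a lift $e$
to $\Sigma'$ of an unoriented embedded path $\bar e$ which joins two distinct
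points of $Q$ and avoids the others.

The image of $\pi_1(T)$ in $G$ is the stabiliser of the vanishing path $\bar e$.
Hence $E$ is the set of isotopy classes of arcs. The element $\sigma_e$ is the
lift of the counterclockwise half twist on $\bar e$ which is supported over a
neighbourhood of $\bar e$. The map $\tau$ is the deck transformation, a rotation
by $120^\circ$ at each point of $Q$.

\paragraph{Definition}
Let $a,b$ be two ends of paths in $\Sigma'$ at a point of $Q$, with projections
otherwise disjoint. We say that $b$ \emph{follows} $a$ if it lies in the
counterclockwise sector from $a$ to $\tau a$. We say that $b$ is \emph{opposite}
to $a$ if it lies in the sector from $\tau a$ to $\tau^2a$; this relation is
symmetric. An \emph{opposite pair} consists of two arcs whose projections meet in
one common endpoint only, at which the arcs are opposite.

\medskip
For example, take $q=x^3-3\varepsilon^2x$ and let $\varepsilon$ move from $1$ to
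$-1$ on the upper unit circle. This loop is $\Delta$, and it transports arcs by
$(x,r)\mapsto(-x,-r)$. So for a lift $e$ of $[-\sqrt3,0]$,
\begin{equation}\label{delta}
e,\ \Delta e\ \text{ is an opposite pair},\qquad \Delta^2e=e .
\end{equation}
Opposite pairs for $\cU_{B,\cL}$ and $\cM_{B,\cL}$ are defined in section
\ref{zariski}.

\paragraph{Definition}
The group $\Pi$ is generated by $G$ and elements $t_e$, $e\in E$, subject to
\[
\text{(R1) }\ \gamma t_e\gamma^{-1}=t_{\gamma e},\qquad
\text{(R2) }\ t_et_{\tau e}=\sigma_e,\qquad
\text{(R3) }\ t_et_f=t_ft_e
\]
for all $\gamma\in G$, all $e\in E$, and in (R3) all opposite pairs $e,f$. For the
model $\cU_m$ we write $\Pi_m$.

\begin{lemma}\label{basic}
Let $e,f$ be arcs.
\begin{enumerate}
\item Suppose $\bar e,\bar f$ meet in one common endpoint only, where $f$ follows
$e$. Let $f*e=\sigma_fe$ be the arc obtained by sliding that end of $e$ along $f$,
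across the sector from $e$ to $f$. Then
\[
t_ft_et_f^{-1}=t_{f*e},\qquad t_et_ft_e=t_ft_et_f .
\]
\item If $\bar e,\bar f$ are disjoint, then $t_e$ and $t_f$ commute.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The pair $\tau f,e$ is opposite, so $t_f$ and $\sigma_f=t_ft_{\tau f}$
conjugate $t_e$ in the same way. The arcs $e$, $f$ and $k=f*e$ bound a triangle,
in which $e$ follows $k$, $k$ follows $f$, and $e*k=f$. Thus
$t_et_kt_e^{-1}=t_f$, which is the braid relation.

ii) Join an endpoint of $\bar e$ to one of $\bar f$ by a path otherwise disjoint
from both, and take its lift $a$ opposite to $e$. Then $t_e$ commutes with $t_a$
and with $\sigma_f$. As $\sigma_f$ permutes the lifts of $\bar f$ transitively, we
may assume that $a$ follows $f$. The triangle of i) gives $a*f=\sigma_f^{-1}a$.
Hence $t_f=t_a^{-1}\sigma_f^{-1}t_a\sigma_ft_a$ commutes with $t_e$.
\end{proof}

\subsection{node and cusp}

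In $\cU_m$, and in $\cU_{B,\cL}$ for very ample $\cL$, each $e\in E$ determines a
loop $\theta_e$. Take $q\in T$, with small critical value $r^3$ at $x$, and a
section $p$ of size $O(|r|^2)$ with $p(x)=r^2$. In the line $\{(\lambda p,q)\}$ go
straight from $\lambda=0$ to the point of the discriminant near $\lambda=1$,
encircle it counterclockwise, and return. Then use the path belonging to $e$ to
reach the base point. This depends continuously on the point of $\hat T$ and on
$p$, so the $\theta_e$ are well defined and satisfy (R1).

\begin{lemma}\label{node}
The $\theta_e$ satisfy (R2), and $\Pi_2\cong\pi_1(\cU_2)$. In the local
fundamental group at a nodal point $(0,q)$, the three products
$\theta_e\theta_{\tau e}$ are the only factorisations of $\sigma$ into two
meridians.
\end{lemma}

\begin{proof}
Eliminate the base coordinates by the Morse lemma with parameters. Up to terms of
higher order there remains $y^3-3\lambda r^2y+2r^3$, and the local group is the
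braid group $\Br_3$ of the three roots. For $\lambda=0$ they form a triangle. The
loop $\theta_e$ is the half twist on its side with endpoints
$2^{1/3}r\exp(\pm\pi i/3)$, and $\sigma$ rotates the triangle by $120^\circ$. This
gives (R2) and $\Pi_2=\langle\sigma,t\mid t\sigma t=\sigma^2\rangle\cong\Br_3$.

The half twists map injectively to $\operatorname{SL}_2\ZZ$, as transvections
$T_a$ in primitive vectors. The image of $\sigma$ has trace $1$, and $T_aT_b$ has
trace $2-\det(a,b)^2$. So every factorisation comes from a basis $a,b$, and any two
are conjugate under the centraliser of the image of $\sigma$. That centraliser is
generated by the image of $\sigma$.
\end{proof}

By the last statement $\hat T$ and the loops $\theta_e$ can be recovered from the
local topology of the discriminant and of the locus $p=0$.

\begin{prop}\label{cusp}
The assignment $t_e\mapsto\theta_e$ defines an isomorphism $\Pi_3\to\pi_1(\cU_3)$.
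\end{prop}

\begin{proof}
Take $q=x^3-3x$ and let the constant $p$ move radially from $0$ to a cube root of
$4$. At the end the curve has two nodes, at $x=\pm1$. The discriminant has a normal
crossing there, so the two meridians commute. Deforming $q$ to $q+\beta_0$ with
real $\beta_0\to\pm2$ identifies them with $\theta_e,\theta_{\Delta e}$ for a lift
$e$ of $[-\sqrt3,0]$. The three cube roots give the three lifts. Every opposite pair
is a translate of one of these, so (R3) holds.

The discriminant is monic of degree $4$ in $\beta_0$. By Zariski's theorem
$\pi_1(\cU_3)$ is therefore generated by the loops in the line
$p=\varepsilon$, $q=x^3-3x+\beta_0$. The punctures of this line are
$\pm2\pm\varepsilon^{3/2}$. They lie near two nodal points, so our map is onto by
lemma \ref{node}.

Now take a triangle $e,f,k=f*e$. The arcs $f,\tau^{-1}e,\tau^{-2}k$ are pairwise
opposite, so their generators commute. Each of them satisfies the braid relation
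with $t_{\tau f}$, by (R2) and lemma \ref{basic}. The group generated by these four
elements contains $\sigma_f$, hence
$t_{\tau^{-2}e}=\sigma_f^{-1}t_{\tau^{-2}k}\sigma_f$, hence $\sigma_e$. So it is
$\Pi_3$, and the Artin group $A(D_4)$ admits surjections
\[
A(D_4)\longrightarrow\Pi_3\longrightarrow\pi_1(\cU_3).
\]
The last group is isomorphic to $A(D_4)$ \cite{agv,brieskorn}. This group is
finitely generated and linear \cite{cw}, hence Hopfian. So both maps are
isomorphisms.
\end{proof}

\section{Zariski arguments near the cyclic locus}\label{zariski}

In this section $\cL$ is very ample, $V'=H^0(\cL^4)$, $V=H^0(\cL^6)$ and
$\cU=\cU_{B,\cL}$. Products of hyperplane sections show that $H^0(\cL^k)$ surjects
onto $\bigoplus\cO/\mathfrak m_{x_i}^{k_i}$ for distinct points $x_i$ whenever
$\sum k_i\leq k+1$. Counting conditions on jets then gives the following facts.
\begin{itemize}
\item Outside a closed cone of codimension at least $3$ in $V$, the divisor of $q$
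is smooth, or has one node, two nodes, or one $A_2$ point.
\item The last three loci are smooth and connected, also if the two nodes are
ordered.
\item Some divisor has an $A_3$ point as its only singularity.
\end{itemize}

At an $A_{m-1}$ point of $q$ with $m\leq4$, the space $V$ unfolds the singularity
of $q$ versally, and $V'\oplus V$ unfolds that of $y^3+2q$ versally. Choose a
classifying map for the first unfolding and extend it to one for the second. We
obtain a submersion to the parameter space of the model which maps $V$ submersively
to the locus $p=0$. For two nodes the product of the two maps has the same
property.

Hence $(0,q)$ has arbitrarily small neighbourhoods $N_q$ for which the pair
$(N_q\cap\cU,N_q\cap\cH)$ is homotopy equivalent to the corresponding model pair,
or to a product of two of them. Given a path to the base point, we get a
homomorphism $\Br_m\to G$. By lemma \ref{node} we also get an equivariant map
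$E(m)\to E$ which respects $\sigma_e$, $\tau$ and $\theta_e$.

We call the images of the opposite pairs of $E(3)$ \emph{opposite pairs} of $E$.
They form a single $G$-orbit. Indeed the discriminant is locally trivial along the
connected $A_2$ locus, and $\zeta$ permutes the three pairs in \eqref{delta}. For
$\cM_{B,\cL}$ we take the images of these pairs. By proposition \ref{cusp} there is
a homomorphism
\[
\iota:\Pi\to\pi_1(\cU),\qquad t_e\mapsto\theta_e .
\]

\begin{lemma}\label{localinverse}
For $q$ outside the exceptional cone there is a homomorphism
$\rho_q:\pi_1(N_q\cap\cU)\to\Pi$ which sends each local $\theta_e$ to $t_e$ and is
the natural map on $\pi_1(N_q\cap\cH)$. It is unique.
\end{lemma}

\begin{proof}
The local groups are generated by the $\theta_e$, which gives uniqueness. For one
node or one $A_2$ point use lemma \ref{node} or proposition \ref{cusp}. For two
nodes the local group is $\Br_3\times\Br_3$, and we must show that the $t_e$
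belonging to the two branches commute. By connectedness it suffices to check this
near an $A_3$ point. Every opposite pair in $E(4)$ arises from a triple zero of
$q$, so there is a homomorphism $\Pi_4\to\Pi$. Now apply lemma \ref{basic} ii).
\end{proof}

\begin{prop}\label{complement}
The map $\iota:\Pi\to\pi_1(\cU)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $W\subset V$ be a general subspace of dimension $3$ and $K$ its unit sphere.
Then $K$ misses the exceptional cone, and $\pi_1(K\cap\cH)\to G$ is onto.

We use the following case of the Lefschetz theorem of Goresky and MacPherson
\cite[II.1.1, II.5.1]{gm}. Let $X$ be a smooth connected variety of dimension $l$
with a morphism to a projective space whose non-empty fibres have dimension one.
Let $H$ be a linear subspace of codimension $c$. Then the preimage of a
sufficiently small metric neighbourhood of $H$ has the same $\pi_i$ as $X$ for
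$i<l-c-1$.

Choose linear coordinates $p_i$ on $V'$ and $q_j$ on $V$ such that $W$ is a
coordinate subspace. Apply the theorem to the map $[p_i^3:q_j^2]$ from $\cU$ to
$\PP^{l-1}$ and to the plane which is the image of $W$, so that $c=l-3$. After
rescaling $(p,q)$ with weights $(2,3)$ we find arbitrarily small neighbourhoods $N$
of $K$ in $V'\oplus V$ for which $N\cap\cU$ is connected and
\begin{equation}\label{lef}
\pi_1(N\cap\cU)\cong\pi_1(\cU).
\end{equation}

Let $X_0$ be the principal $\Pi$-covering of $\cH$ with monodromy $G\to\Pi$. For
$q\in K$ the map $\rho_q$ extends $X_0$ from $N_q\cap\cH$ to a covering $X_q$ of
$N_q\cap\cU$. If $N_{q'}\subset N_q$, then $\rho_q$ restricts to $\rho_{q'}$. So
$X_q$ and $X_{q'}$ are isomorphic over $N_{q'}\cap\cU$ by an isomorphism which is
the identity on $X_0$. This isomorphism is unique, because $N_{q'}\cap\cU$ is
connected and meets $\cH$. In particular the cocycle condition holds for the germs
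along $K$. As $K$ is compact, the $X_q$ glue to a covering $X$ of $N\cap\cU$ for
small $N$.

By \eqref{lef} the monodromy of $X$ is a homomorphism $\rho:\pi_1(\cU)\to\Pi$. The
map $\rho\iota$ fixes the image of $\pi_1(K\cap\cH)$, which is that of $G$. It also
fixes some $t_e$, since $K$ contains nodal points. Thus $\rho\iota$ is the identity.

The covering $\iota_*X$ agrees with the universal covering of $\cU$ over $\cH$.
Since $\iota\rho_q$ is the map induced by inclusion, this isomorphism extends
uniquely near each point of $K$, and hence to $N\cap\cU$ for a smaller $N$. By
\eqref{lef} again, $\iota\rho$ is the identity.
\end{proof}

\section{arcs and loops}\label{loops}

From now until section \ref{end} we work with $\cE=\cE_{g,\chi}$. So $\Sigma$ is
closed and $Q$ has $N=6\chi\geq6$ points. The cover $s^6=q$ is given by a class
$\xi\in H^1(\Sigma-Q;\ZZ/6)$, and $G$ is a central extension of the stabiliser of
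$\xi$ in $\Mod(\Sigma,Q)$ by $\langle\zeta\rangle=\ZZ/6$. We use repeatedly:
\begin{quote}
$(*)$ Pushing a simple zero along a loop changes the class of a cyclic cover by the
Poincar\'e dual of that loop, up to sign.
\end{quote}
It follows that $\cH$ is connected, as are the other stacks of cyclic covers below.
It also follows that $G$ is transitive on opposite pairs. To see this, match the
projections by a homeomorphism, correct $\xi$ by pushing a fourth point in their
complement, and adjust the lifts by a power of $\zeta$.

Far from $\cH$ we shall meet vanishing paths with both ends at the same point. The
aim of this section is to attach elements of $\Pi$ to them.

\paragraph{Definition}
A \emph{loop} is a lift $e$ to $\Sigma'$ of a simple closed path meeting $Q$ in its
base point only, such that the two ends of $e$ are opposite. An \emph{edge} is an
arc or a loop. Suppose a configuration of paths has exactly two ends at $x\in Q$,
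and that they are opposite. A \emph{tether} is an arc $f$ whose projection meets
that of the configuration in $x$ only, and which follows one of the two ends and is
opposite to the other.

\medskip
The two projected ends cut a neighbourhood of $x$ into two sectors, and a path
leaving $x$ in either sector has exactly one lift of this kind. Indeed, if the ends
have angles $0$ and $\vartheta\in(120^\circ,240^\circ)$, the admissible directions
are $(0,\vartheta-120^\circ)$ and $(\vartheta,240^\circ)$. This also shows that
tethers in different sectors are opposite to each other. If $f$ is a tether for a
loop $e$, we write $f*e$ for the arc obtained by sliding the end followed by $f$
along $f$.

\begin{lemma}\label{tether}
For a loop $e$ the element $t_e:=t_f^{-1}t_{f*e}t_f$ does not depend on the tether
$f$. In particular (R1) holds for loops.
\end{lemma}

\begin{proof}
Call tethers $f,f'$ adjacent if they lie in different sectors and their projections
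meet in $x$ only. Then $t_f,t_{f'}$ commute, and lemma \ref{basic} gives
\[
t_{f'}t_{f*e}t_{f'}^{-1}=t_{f'*(f*e)}=t_{f*(f'*e)}=t_ft_{f'*e}t_f^{-1}.
\]
So adjacent tethers give the same element.

Suppose $\bar e$ separates $\Sigma$. Push $\bar e$ off $x$ to either side. Since
the ends of $e$ are opposite, the resulting curve has no closed lift to $\Sigma'$.
So it cannot bound a subsurface disjoint from $Q$. Thus there are tethers on both
sides, and any two on different sides are adjacent.

Suppose $\bar e$ does not separate. Cutting along it gives a connected surface with
$N-1\geq5$ interior marked points. On such a surface any two paths from a given
boundary point to marked points are joined by a chain of such paths in which
consecutive members meet in that boundary point only \cite[prop.~7.2]{hw}. Apply
this to the tethers in the first sector. The complement of two consecutive members
is connected, so they are both adjacent to one tether in the second sector.
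Finally, every tether in the second sector is adjacent to one in the first.
\end{proof}

\begin{lemma}\label{commute}
Let $e,e'$ be edges whose projections meet at most in points of $Q$, and suppose
that any two ends at the same point are opposite. Then $t_e$ and $t_{e'}$ commute.
\end{lemma}

\begin{proof}
For arcs with at most one common endpoint this is (R3) or lemma \ref{basic} ii).
In the remaining cases we find a tether $f$ for one of the edges, say $e$, such
that $t_f$ and $t_{f*e}$ are already known to commute with $t_{e'}$.

For arcs with two common endpoints take a tether for $e\cup e'$ at one of these
points, and let $e$ be the arc it follows. Both $f$ and $f*e$ form an opposite
pair with $e'$.

Three ends cannot be pairwise opposite. So if $e$ is a loop, then $\bar e$ and
$\bar e'$ are disjoint. If $e'$ is an arc, there is a tether for $e$ avoiding
$\bar e'$. If both are loops, a third point of $Q$ can be joined to one of the two
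base points in the complement of $\bar e\cup\bar e'$. This reduces the claim to
the previous case.
\end{proof}

Finally let $e$ be an edge with an interior point $c$. Let $a$ be a path in
$\Sigma'$ whose interior projects injectively to the complement of $\bar e\cup Q$.
Assume that either $a$ joins $c$ to a point of $Q$, or both ends of $a$ are at $c$,
on different sides of $e$. The graph $\Gamma=e\cup a$ has three or two ends at $Q$,
and we assume that any two of them at the same point are opposite. Whenever $a$
arrives at $c$, continue it along $e$ to the left. This gives an edge $e_-$.
Continuing to the right gives an edge $e_+$.

\begin{lemma}\label{flip}
In this situation $t_{e_+}t_e=t_et_{e_-}$.
\end{lemma}

\begin{proof}
Suppose first that the ends of $\Gamma$ lie at distinct points. Then all three
edges are arcs and $e_+=\sigma_ee_-$. After $e_-$ is pushed off $e$, the arc $e$
follows $e_-$ at each common endpoint. By lemma \ref{commute} the element
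$t_{\tau e}$ commutes with $t_{e_-}$, so
$t_et_{e_-}t_e^{-1}=\sigma_et_{e_-}\sigma_e^{-1}=t_{e_+}$.

Otherwise exactly two ends lie at one point $x$. Then $\bar\Gamma$ is a circle
through $x$ with a tail, or a union of two circles which cross once. In both cases
every component of $\Sigma-\bar\Gamma$ has $x$ in its closure, so there is a tether
$f$ for $\Gamma$. Conjugation by $t_f$ slides the end followed by $f$ in those of
$e,e_\pm$ which contain it, by lemmas \ref{basic} and \ref{tether}. It fixes the
generator of the remaining edge, if there is one, by (R3). So it takes our relation
to the relation for a graph with ends at distinct points.
\end{proof}

\section{Hurwitz spaces}\label{hurwitz}

For $p\neq0$ we consider the function $h=q^2/p^3$ on $C$. Put $b=10\chi+2g-2$. By
a \emph{branch value} we mean a critical value of $h$ in $\CC^*$. A quadruple
$(C,\cL,p,q)$ is \emph{generic} if $pq$ has simple zeros and $h$ has $b$ distinct
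branch values.

\begin{lemma}\label{function}
\begin{enumerate}
\item A quadruple with $p\neq0$ lies in $\cE$ if and only if no multiple zero of
$q$ is a zero of $p$ and $1$ is not a branch value. In that case $h$ is not
constant.
\item The stack of quadruples with non-constant $h$ is smooth of dimension $b$.
Where $q/p^{3/2}$ has $b$ non-degenerate critical points off $p=0$, their critical
values are local coordinates.
\item The locus in $\cE-\cH$ with $b-c$ branch values has codimension at least $c$.
For $c=0$ it consists of generic quadruples.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The singular points are the solutions of $p=y^2$, $q=y^3$, $2\,dq=3y\,dp$. For
$y=0$ this says $p=q=dq=0$. For $y\neq0$ it says $h=1$ and $dh=0$. If the first
condition of i) holds, then every zero of $p$ is a pole of $h$, so $h$ is not
constant and takes values in $\CC^*$ only off $pq=0$.

ii) The deformations are governed by the map of rank two bundles
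$\mathcal D^1(\cL)\to\cL^4\oplus\cL^6$ by which the first order differential
operators of $\cL$ act on $(p,q)$. Up to a constant its determinant is
$\omega=2p\,dq-3q\,dp=pq\,dh/h$, a section of $K_C\otimes\cL^{10}$. So the map is
injective and its cokernel is a torsion sheaf of length $b$. Hence there are no
obstructions, and the tangent space is the sum of the stalks of the cokernel. At a
non-degenerate critical point of $q/p^{3/2}$ the stalk has dimension one and
records the variation of the critical value.

iii) A zero of $p$ of order $m$ is a pole of $h$ of order $3m$ or $3m-2$, according
to whether $q$ is non-zero or zero there. So $h$ determines the divisors of $p$ and
$q$, and thereby $(\cL^2,p,q)$ up to isomorphism. By Riemann's existence theorem
only finitely many quadruples have given branch values. If there are $b$ of them,
then $\omega$ has no zero on $pq=0$, so $pq$ has simple zeros.
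\end{proof}

Conversely, let $h$ be a branched cover of $\PP^1$ of degree $12\chi$ with zeros of
even order and poles of order $3$. Then $h$ comes from a unique triple $(L,p,q)$
with $p\in H^0(L^2)$ and $q\in H^0(L^3)$ coprime, and we may take any square root of
$L$ for $\cL$. So we can construct quadruples by cutting and pasting covers, and we
can move their branch values freely.

Let $\cK_g$ be the stack of triples $(C,L,q)$, $\deg L=2\chi$, where $q$ has one
double zero $x_0$ and $N-2$ simple zeros. Let $Z_g$ be the stack of connected covers
$h$ of genus $g$ with cycle types $(4,2,\dots,2)$ over $0$ and $(3,\dots,3)$ over
$\infty$, and with $b-1$ further simple branch values. The goal of this section is
the following statement.

\begin{prop}\label{monodromy}
The stack $Z_g$ is non-empty and connected, and $\pi_1(Z_g)\to\pi_1(\cK_g)$ is
onto. The same holds for the stacks $Z_g'\to\cK_g'$ obtained by adding a square
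root $\cL$ of $L$.
\end{prop}

We need three lemmas. The first is close to Wajnryb's work \cite{waj} on covers
with two special fibres. The second is known \cite{mm}, and the third is a variant
of results of Copeland \cite{cop} and of Qiu and Zhou \cite{qz}. We include proofs
of the forms we use.

\begin{lemma}\label{connected}
Any two points of $Z_g$ can be joined by a path.
\end{lemma}

\begin{proof}
If $g<3\chi$, then $L^3(-2x_0)$ is non-special. So $Z_g$ is Zariski open in a
vector bundle over the smooth connected stack of all $(C,L,p,x_0)$ with $p$
reduced. For $g\geq3\chi$ we use induction.

Regard the $b-1\geq16\chi-3$ transpositions as edges of a graph on the $12\chi$
sheets. If it has a cycle, Hurwitz moves produce two equal consecutive
transpositions. For this, bring the edges of a shortest cycle to the front, and
shorten the cycle by a move on the first of them and the next one which meets it.
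An equal pair can be moved to the end without changing the other entries. So we
arrive at a forest followed by $m$ equal pairs.

Let $c$ be the number of orbits of the group generated by the forest and the
monodromies at $0$ and $\infty$. The size of each orbit is divisible by $6$, so
$c\leq2\chi$. The forest has at most $12\chi-c$ edges, so
$2m\geq4\chi-3+c\geq2c-1$ and $m\geq c$. Since $c-1$ pairs suffice for
transitivity, one pair can be deleted. This leaves a point of $Z_{g-1}$, which by
induction we can move to a fixed point while carrying the pair along.

The monodromy group of that point is primitive. Otherwise $h=h_2\circ h_1$ with
both degrees larger than one. Transpositions act trivially on the blocks, so $h_2$
is a power map, and its degree would divide both $2$ and $3$. A primitive group
containing a transposition is the symmetric group. Hence moving the pair around the
other critical values turns it into any prescribed equal pair.
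\end{proof}

Let $F_g$ be the triple cover of a disc with monodromies $(23),(12),\dots,(12)$,
where $(12)$ occurs $2g+1$ times. It has genus $g$ and connected boundary, and it
contains $F_{g-1}$ as the preimage of a smaller disc.

\begin{lemma}\label{triple}
Every element of $\Mod(F_g,\partial F_g)$ is the lift of a braid.
\end{lemma}

\begin{proof}
The half twists between consecutive points with monodromy $(12)$ lift to the Dehn
twists on a chain of $2g$ curves. The boundary twist is a product of these. By
Humphries' theorem \cite{fm} they generate the group together with one more twist,
which is needed for $g\geq2$ and is supported in $F_2$. So let $g=2$.

The triples $(C,x,f)$ with $f\in H^0(\cO(3x))$ form a vector bundle over the moduli
stack of pointed curves of genus $2$. Those with a triple pole and otherwise simple
branching form a non-empty Zariski open set. So every pointed mapping class is the
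monodromy of a loop of such covers. The lift of the corresponding braid may rotate
$\partial F_2$, and this is undone by a power of the full twist.
\end{proof}

\begin{lemma}\label{braids}
Let $S$ be an oriented surface consisting of a disc with bands attached, with
$n\geq3$ marked points in the disc. Let $\delta_s$ push the first point once through
the band $s$. Then the kernel of $\Br_n(S)\to H_1(S;\ZZ/k)$ is generated by $\Br_n$,
the groups $\delta_s^{\pm1}\Br_n\delta_s^{\mp1}$, and the elements $\delta_s^k$.
\end{lemma}

\begin{proof}
The group $\Br_n(S)$ is generated by $\Br_n$ and the $\delta_s$, and its quotient
by the normal closure of $\Br_n$ is $H_1(S;\ZZ)$, cf.\ \cite{bell}. So it suffices
to show that the subgroup $H$ generated by $\Br_n$ and the
$\delta_s^{\pm1}\Br_n\delta_s^{\mp1}$ is normal.

It is generated by half twists $\sigma_a$ on paths $a$ with at most one passage
through a band. Such a path does not disconnect the disc. Given
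$\delta=\delta_s^{\pm1}$, we can therefore push a third point once through the band
$s$, in the same direction, without meeting $a$. This push $\delta'$ commutes with
$\sigma_a$ and lies in $\Br_n\delta\Br_n\subset H\delta$. Hence
$\delta\sigma_a\delta^{-1}\in H$.
\end{proof}

\begin{proof}[Proof of proposition \ref{monodromy}]
Define $Y_g$ like $Z_g$, but with two of the simple branch points replaced by one
point $x$ of local degree $3$. To get a point of $Y_0$, take
$p=1+z^3+\alpha z^{4\chi}$ with general $\alpha$ and $q=1+z^{6\chi-2}$, let $x$ be
the point $z=0$, and make the remaining branching over $\CC^*$ simple. Replace a
disc around $x$ by $F_g$. This gives a point of $Z_g$, which is therefore
non-empty, and it is connected by lemma \ref{connected}.

For $g=0$ the stack $Z_0$ is Zariski open in a vector bundle over $\cK_0$, which
gives surjectivity. Let $g\geq1$. The loop $\zeta$ lifts to $Z_g$. So we must show
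that the monodromy group $M$ of $Z_g$ contains every mapping class of the pointed
surface which preserves the class $\xi_3$ of the cover $r^3=q$. This cover is
defined by $h^{1/3}$, so $\xi_3$ vanishes on $F_g$. The complement of $F_g$ is a
disc containing all zeros of $q$. By lemma \ref{triple} the group $M$ contains
$\Mod(F_g,\partial F_g)$.

Next, $M$ contains each class $\phi$ which preserves $\xi_3$ and is supported
outside $F_{g-1}$. Collapsing $F_{g-1}$ gives a point of $Y_1$. In genus one the
bundle $L^2(-3x)$ is non-special, as its degree is $4\chi-3>0$. So the sections $p$
for which $p/q^{2/3}$ is constant to second order at $x$ form a vector bundle over
the stack of all $(C,L,q,x)$ with $(C,L,q)\in\cK_1$ and $q(x)\neq0$. As $Y_1$ is
Zariski open in this bundle, the class induced by $\phi$ is the monodromy of a loop
in $Y_1$. Insert $F_{g-1}$ along that loop, rotating the inserted disc so that the
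family closes up. The resulting element of $M$ differs from $\phi$ by an element of
$\Mod(F_{g-1},\partial F_{g-1})\subset M$.

By the Birman sequence every mapping class is the product of a braid of the $N-2$
simple zeros in $\Sigma-x_0$ and an element of $\Mod(F_g,\partial F_g)$. By $(*)$
it preserves $\xi_3$ exactly if the braid lies in the kernel of lemma \ref{braids}
with $k=3$. Here we take for $S$ the boundary connected sum of $F_g$ and a disc
around the simple zeros. Each generator in that lemma involves at most one band. So
its support meets $F_g$ within a neighbourhood of $\partial F_g$ and one
non-separating arc. An element of $\Mod(F_g,\partial F_g)$ moves this arc off
$F_{g-1}$. Hence all the generators lie in $M$.

We have shown that $Z_g\to\cK_g$ has connected homotopy fibre. This property is
kept under pull-back along the locally trivial fibration $\cK_g'\to\cK_g$, and
$\cK'_g$ is connected by $(*)$.
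\end{proof}

\section{wall crossing}\label{walls}

For a generic quadruple, $(\lambda p,q)$ is singular exactly if $\lambda^3$ is a
branch value of $h$. We call the quadruple \emph{marked} if it has a chosen branch
value $v>0$ and no branch value in $(0,v)$. A marked quadruple has a meridian
$\theta$ in the line $\{(\lambda p,q)\}$, which runs along the real axis from $0$
towards $v^{1/3}$, encircles that point counterclockwise, and returns.

It also has an edge $e$. Its projection consists of the two lifts of $[0,v]$ which
start at the critical point over $v$, and it is lifted to $\Sigma'$ by the condition
$r^2/p>0$. At a point of $Q$ this condition leaves two directions, which differ by
$180^\circ$. They correspond to the two sheets of $h$ at that point. So distinct
ends at the same point are always opposite.

Suppose the two smallest positive branch values are $v<v'$. Moving $v$ slightly
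below or above the real axis marks the quadruple by $v'$. This gives meridians
$\theta_+,\theta_-$ and edges $e_+,e_-$ respectively. In the punctured line we have
\begin{equation}\label{line}
\theta_+\theta\quad=\quad\theta\,\theta_- .
\end{equation}

\begin{lemma}\label{corner}
In $\Pi$ we have $t_{e_+}t_e=t_et_{e_-}$.
\end{lemma}

\begin{proof}
Let $c,c'$ be the critical points over $v,v'$, and follow the two lifts of $[0,v']$
down from $c'$. If neither runs into $c$, then $e_+=e_-$ and lemma \ref{commute}
applies. Otherwise write $h=v-z^2$ near $c$. Then $\bar e$ is the real axis, and
one or both lifts arrive along the imaginary axis. A path of values which passes
below $v$ leads from $z=\pm i\varepsilon$ to $z=\pm\varepsilon$. So $e_-$ turns to
the left at $c$, and likewise $e_+$ turns to the right. This is the situation of
lemma \ref{flip}.
\end{proof}

\begin{prop}\label{rho}
The stack $\cE$ is connected, and $\pi_1(\cE)$ is generated by $G$ and the
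meridians of marked quadruples, joined to the base point by paths in $\cH$. There is
a homomorphism $\rho:\pi_1(\cE)\to\Pi$ which is the natural map on $G$ and sends
such a meridian to $t_e$, where $e$ is its edge transported to the base point.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of points for which $(sp,q)$ lies in $\cE$ for all
$s\in[0,1]$. It is open and retracts by deformation to $\cH$. Its complement $R$ is
a closed semialgebraic subset of $\cE$ contained in the manifold $\cE-\cH$. So
paths and homotopies can be put in general position with respect to $R$, even when
$\cE$ is singular along $\cH$.

By lemma \ref{function} a point lies in $R$ if and only if $q$ has a multiple zero
or $h$ has a branch value in $(0,1)$. The loci of lemma \ref{function} iii) are
invariant under small rescalings of $p$. Hence the second condition has positive
real codimension on each of them. Up to a subset of real codimension at least $3$,
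the set $R$ therefore consists of
\begin{itemize}
\item the \emph{wall} of generic points with exactly one branch value in $(0,1)$,
\item the generic points with exactly two branch values in $(0,1)$,
\item the points of $Z_g'$ with no branch value in $(0,1]$.
\end{itemize}
The wall has real codimension $1$, and the other two sets have real codimension $2$.
In particular $\Omega$ is dense and $\cE$ is connected. A closed path in general
position meets $R$ in finitely many points of the wall. Retracting the pieces between
them to $\cH$ leaves a meridian $\theta^{\pm1}$ for each crossing. The sign is
positive if the branch value crosses the real axis downwards. This proves the claim
on generators.

Forgetting $p$ maps such a closed path to some $\gamma\in G$. Let $e_1,\dots,e_k$
be the edges at the successive crossings, transported back along $\gamma$ to its
starting point. With the signs of the crossings put
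\[
\rho\quad=\quad\gamma\,t_{e_k}^{\pm1}\cdots t_{e_1}^{\pm1}.
\]
By (R1) this is multiplicative. The edge is locally constant along the wall. So it
remains to check that $\rho$ is trivial on small circles around the two sets of
codimension $2$. For the first set this is lemma \ref{corner}.

Near a point of $Z'_g$ write $q/p^{3/2}=u-z^2$. By lemma \ref{function} ii) the
number $u$ is a transversal coordinate, and the small branch value is $u^2$. Let $u$
run once counterclockwise around $0$, starting just below the positive axis. There
are two negative crossings. The first is at $u>0$, with an arc $e$ on which
$r/p^{1/2}>0$. The second is at $u<0$, with an arc on which $r/p^{1/2}<0$.
Transporting it back multiplies $r/p^{1/2}$ by $\exp(-\pi i/3)$ and so gives
$\tau e$. We obtain $\sigma_et_{\tau e}^{-1}t_e^{-1}$, which is trivial by (R2).
\end{proof}

\begin{prop}\label{iota}
Every arc $e$ is the transported edge of a marked quadruple, and the corresponding
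meridian $\theta_e\in\pi_1(\cE)$ depends on $e$ only. The assignment
$t_e\mapsto\theta_e$ defines a homomorphism $\iota:\Pi\to\pi_1(\cE)$.
\end{prop}

\begin{proof}
Let $\cS$ be the space of marked quadruples whose edge is an arc. We show that $\cS$
is connected and that the image of $\pi_1(\cS)$ in $G$ is the whole stabiliser $G_e$
of that arc.

Shrink $v$ to $0$ and keep the other branch values fixed. The transposition at $v$
joins two different cycles of the monodromy at $0$, so the limit is a point of
$Z'_g$. Near $Z'_g$ the points so obtained are those with real $u\neq0$, in the
notation of the last proof. They form two sheets over $Z_g'$. The loop
$p\mapsto\exp(i\varphi)p$ in $Z'_g$ changes the sign of $p^{3/2}$, so it exchanges
the sheets. Thus $\cS$ is connected by proposition \ref{monodromy}.

This loop is constant in $\cK'_g$. So by the same proposition $\pi_1(\cS)$ surjects
onto $\pi_1(\cK'_g)$, which is the stabiliser of $\bar e$ in $G$ modulo
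$\langle\sigma_e\rangle$. Running through the loop twice gives a closed path in
$\cS$ along which the small critical value of $q$ winds three times around $0$. Its
image is $\sigma_e^3$, which generates $G_e\cap\langle\sigma_e\rangle$. Hence the
image of $\pi_1(\cS)$ is $G_e$.

It follows that the edge defines a bijection from the components of the pull-back of
$\cS$ to the universal cover of $\cH$ onto $E=G/G_e$. The meridian is constant on
each component. This proves the first claim and (R1).

The circle around $Z'_g$ considered above is contractible in $\cE$, which gives (R2).
For (R3) it suffices to treat one opposite pair. On $\PP^1$ take $q$ with one triple
zero and take $p,q$ general otherwise. Raise the genus to $g$ by adding $g$ pairs of
equal transpositions. Near the zero of order $6$ replace $h=z^6$ by
$(z^3-3\varepsilon^2z+\eta)^2$, with $0<\eta\ll\varepsilon^3\ll1$. The two small
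branch values are positive and distinct. Their edges lie over the two real intervals
between the three zeros and form an opposite pair. Here $e_+=e_-$, so \eqref{line}
is the required relation.
\end{proof}

\begin{lemma}\label{onto}
The homomorphism $\iota$ is onto.
\end{lemma}

\begin{proof}
By proposition \ref{rho} we need only consider the meridian of a marked quadruple
whose edge is a loop, based at $x$, say. Call its marked value $v'$. Deforming the
marked quadruple only changes the path to the base point. So we may assume that all
branch values have distinct arguments.

The preimage under $h$ of the union of the segments from $0$ to the branch values is
a deformation retract of $h^{-1}(\CC)$, hence connected. So there is a branch value
$v$ whose segment defines a path from $x$ to another point of $Q$. Make $v'$ very
small. Rotate all other branch values together until $v$ is about to reach the
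positive axis, and then increase $v'$ beyond $|v|$. This changes neither the loop nor
the path belonging to $v$.

Now put $v$ on the axis. We are in the situation of \eqref{line}, where $e$ is an arc
and our loop is one of $e_\pm$. The transposition of the loop exchanges the two
sheets at $x$. That of $e$ exchanges one of them with a sheet at another point. So
the conjugate of the first by the second involves sheets at two different points,
and the other one of $e_\pm$ is an arc. Thus \eqref{line} expresses our meridian by
meridians of arcs.
\end{proof}

\section{Conclusion}\label{end}

\begin{proof}[Proof of theorems \ref{base} and \ref{curves}]
In all cases $G$ is transitive on $E$ and on opposite pairs. Put $t=t_e$, where $e$
has stabiliser $P$. Then (R1) eliminates the other generators and leaves relation i).
Relation (R2) reads $t\sigma t\sigma^{-1}=\sigma$, which is ii). By \eqref{delta},
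(R3) says that $t$ commutes with $\Delta t\Delta^{-1}$. As $\Delta^2\in P$, this is
iii). So we have to show $\pi_1(\cM)\cong\Pi$.

For $\cU_{B,\cL}$ this is proposition \ref{complement}. For $\cE_{g,\chi}$ the maps
of propositions \ref{rho} and \ref{iota} satisfy $\rho\iota=\mathrm{id}$, and
$\iota$ is onto by lemma \ref{onto}.

It remains to pass to the quotient by $A=\Aut(B,\cL)$. Let $G^0,\Pi^0$ be the groups
belonging to $\cU_{B,\cL}$ and $G,\Pi$ those belonging to $\cM_{B,\cL}$. The
construction of $\theta_e$ is $A$-equivariant, so
$\iota:\Pi\to\pi_1(\cM_{B,\cL})$ is defined. There are compatible exact sequences
\[
\pi_1(A)\to G^0\to G\to\pi_0(A)\to1,\qquad
\pi_1(A)\to\Pi^0\to\pi_1(\cM_{B,\cL})\to\pi_0(A)\to1 .
\]
Since $\hat T$ is connected before taking the quotient, $G^0$ is transitive on $E$.
So the image of $\Pi^0$ in $\Pi$ contains all $t_e$. It is therefore normal, with
quotient $\pi_0(A)$. Hence $\iota$ is onto, and every element of its kernel comes
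from $\pi_1(A)$. But such elements are already trivial in $G$.
\end{proof}

\subsection{explicit forms}

\paragraph{The case of arbitrary genus}
For $\cE_{g,\chi}$ the group $G$ is a central extension by $\ZZ/6$ of a subgroup of
index $6^{2g}$ in $\Mod(\Sigma,Q)$. Generators of $P$ are found as follows. The
Birman sequence and lemma \ref{braids} with $k=6$ give generators for the stabiliser
of $\bar e$ modulo $\sigma$ and $\zeta$, as in the proof of proposition
\ref{monodromy}. Lift them to $G$ and add $\zeta$. Multiply each by a power of
$\sigma$ so that it fixes $e$, and add $\sigma^3$.

\paragraph{The case of regular elliptic surfaces}
Let $g=0$ and $N=6\chi$, and let $\sigma_1,\dots,\sigma_{N-1}$ be the standard half
twists. Moving the first zero around all the others gives
\[
\zeta=\sigma_1\cdots\sigma_{N-1}\sigma_{N-1}\cdots\sigma_1 .
\]
The full twist is trivial in $G$. So the usual presentation of the mapping class
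group of the sphere \cite{fm} and theorem \ref{curves} show that
$\pi_1(\cE_{0,\chi})$ is generated by $\sigma_1,\dots,\sigma_{N-1},t$, with the braid
relations among the $\sigma_i$ and
\begin{gather*}
\zeta\sigma_i=\sigma_i\zeta,\qquad
\zeta^6=1=(\sigma_1\cdots\sigma_{N-1})^N,\\
t\sigma_i=\sigma_it\quad(i\geq3),\qquad
\zeta t\zeta^{-1}=\sigma_1t\sigma_1^{-1},\\
t\sigma_1t=\sigma_1^2,\qquad
(t\sigma_1\sigma_2\sigma_1)^2=(\sigma_1\sigma_2\sigma_1t)^2 .
\end{gather*}
This presentation has $6\chi$ generators, against $12\chi-2$ in theorem \ref{old}.
Its abelianisation is cyclic of order $2(N-1)\gcd(N,12)$, in agreement with the
presentation in \cite[section 7]{source}.

\end{document}
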